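# A short linear proof of the Carbery–Iliopoulou–Wang inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of the Mizohata–Takeuchi-type estimate of Carbery, Iliopoulou and Wang, in every dimension and for $C^2$ surfaces. No decoupling, Kakeya or restriction theorem is assumed. The proof uses no wave packets, no pigeonholing and no multilinear estimates.

## 1. Introduction

Throughout, $n\ge2$ and
$$d=n-1,\qquad q=\frac{n+1}{2},\qquad p=\frac{2(n+1)}{n-1},\qquad\text{so that}\quad \frac2p+\frac1q=1 .$$
A *weight* is a non-negative measurable function on $\mathbb R^n$.

Let $\Sigma\subset\mathbb R^n$ be a strictly convex compact patch of a $C^2$ hypersurface with non-vanishing Gaussian curvature, and put $\widehat{g\,d\sigma}(x)=\int_\Sigma e^{2\pi i x\cdot\zeta}g(\zeta)\,d\sigma(\zeta)$. For a line or a tube, "$\perp\operatorname{supp}g$" means that it is parallel to the normal to $\Sigma$ at some point of $\operatorname{supp}g$.

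**Theorem 1** ([CIW, Theorem 1.2]). *For every $\varepsilon>0$, $R\ge1$, $g\in L^2(\Sigma)$ and weight $w$,*
$$\int_{B_R}|\widehat{g\,d\sigma}|^2w\le C_{\Sigma,\varepsilon}R^\varepsilon\sup_{T\perp\operatorname{supp}g}\Big(\int_Tw^{\frac{n+1}2}\Big)^{\frac2{n+1}}\|g\|_2^2, \tag{1}$$
*where $T$ ranges over tubes of radius $R^{1/2}$ and length $R$ that meet $B_R$. Also, with $\ell$ ranging over lines,*
$$\int_{B_R}|\widehat{g\,d\sigma}|^2w\le C_{\Sigma,\varepsilon}R^{\frac{n-1}{n+1}+\varepsilon}\Big(\sup_{\ell\perp\operatorname{supp}g}\int_\ell w\Big)\|g\|_2^2. \tag{2}$$

### Previous work

The Mizohata–Takeuchi conjecture predicted an estimate like (2) with no loss in $R$. Cairo [Ca] disproved it. Cairo and Zhang [CZ] then showed that the exponent $\frac{n-1}{n+1}$ is sharp in the class of $C^2$ surfaces. Convexity is needed for (1); see Kim and Wang [KW].

To my knowledge, the only existing route to Theorem 1 in all dimensions has four stages:

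1. The multilinear Kakeya inequality [BCT], with a short proof in [G2].
2. The $\ell^2$ decoupling theorem [BD1, BD2]. This uses the Bourgain–Guth reduction to multilinear estimates [BG], ball inflation, and inductions on scale and dimension.
3. Refined decoupling [GIOW], found independently by Du and Zhang. This is a second induction on scales, with wave packets and repeated pigeonholing. It is slightly simplified in [DORZ].
4. The deduction in [CIW], which is short but takes stage 3 as given.

For curves, [CLPY] carries out stages 3 and 4 with all error terms. In low dimensions there are other proofs of stage 2, such as [Li, GMW, Du] in the plane.

### What is new

Theorem 1 is not new. The contribution is one short argument that replaces all four stages. It rests on two observations.

* **The weight can choose the exceptional directions.** At each point and scale, a convex function built from $w$ selects a hyperplane, independently of the function being estimated. Directions close to the hyperplane form a lower-dimensional problem. In all other directions, the tube averages of $w$ satisfy a pointwise inequality, (10) below. So the argument stays linear.
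* **One induction on scales suffices.** Inequality (3) below reproduces itself under rescaling and has no error terms. It implies both Theorem 1 and the lower-dimensional estimate needed in the next dimension.

The proof also treats $C^2$ surfaces directly, without first treating the paraboloid.

Several ideas are borrowed. The scales $K^{2^j}$, the recursion with exponent $1/2$ and the induction on dimension come from [BD1]. The splitting in Section 4 is a linear substitute for that of [BG]. Lemma 3 is a dual, linear form of a multilinear Kakeya estimate, in the spirit of [G1, CV]. Its proof adapts Serre's use of a transport potential with bounded gradient [Se], together with the classical variational construction of cells of prescribed volume (see [AHA]). Related potentials appear in recent work on local smoothing; see [W]. No result from these papers is used below.

## 2. The inductive statement

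Fix $A\ge1$ and $N>n$. Let $h\in C^2(\mathbb R^d)$ be *$A$-elliptic*, meaning that $A^{-1}I\le D^2h\le AI$. The vector $v(\xi)=(-\nabla h(\xi),1)$ is normal to its graph. The scales $r,\rho,K$ are always powers of $2$.

Let $P(r)$ be the set of dyadic cubes of side $1/r$ in $[0,1)^d$, which we call *caps*. For $\tau\in P(r)$ with centre $c_\tau$, and $x=(x',x_n)\in\mathbb R^n$, put
$$\Gamma_\tau=\{(\xi,s):|\xi-c_\tau|_\infty\le A/r,\ |s-h(\xi)|\le A/r^2\},$$
$$|x|_\tau=\frac{|x'+x_n\nabla h(c_\tau)|}{r}+\frac{|x_n|}{r^2},\qquad T_\tau=\{|x|_\tau\le1\},\qquad \omega_\tau(x)=\frac{r^{-(n+1)}}{(1+|x|_\tau)^{N}}.$$
Thus $T_\tau$ is a tube in the direction $v(c_\tau)$, with $|T_\tau|\sim r^{n+1}$, and $\int\omega_\tau\sim1$.

A *family at scale $\rho$* is a collection $(f_\theta)_{\theta\in P(\rho)}$ of Schwartz functions with $\operatorname{supp}\widehat{f_\theta}\subset\Gamma_\theta$. We write $f=\sum_\theta f_\theta$ and $f_\tau=\sum_{\theta\subset\tau}f_\theta$. For $r\le\rho$, the collection $(f_\tau)_{\tau\in P(r)}$ is a family at scale $r$.

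Until Section 6, implicit constants depend only on $n,A,N,\varepsilon$.

**Theorem 2.** *For every $\varepsilon>0$, every family at scale $\rho$ and every weight $w$,*
$$\int|f|^2w\lesssim\rho^\varepsilon\sum_{\theta\in P(\rho)}\int|f_\theta|^2\,(\omega_\theta*w^q)^{1/q}. \tag{3}$$

Young's inequality gives $\|(\omega_\theta*w^q)^{1/q}\|_{q_1}\lesssim\|w\|_{q_1}$ for $q_1\ge q$. By Hölder's inequality and duality, (3) therefore implies the decoupling inequality
$$\|f\|_{p_1}^2\lesssim\rho^\varepsilon\sum_\theta\|f_\theta\|_{p_1}^2\qquad(2\le p_1\le p). \tag{4}$$

We prove Theorem 2 by induction on $n$. If $n\ge3$, we assume it, and hence (4), in dimension $n-1$ for every $A$. If $n=2$, we assume nothing.

Subtracting an affine function from $h$ amounts to a modulation and a shear in $x$, and these preserve (3). So we take $h(0)=0$ and $\nabla h(0)=0$. Then $|v|\sim1$ on the region $|\xi|\lesssim1$.

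We use the uncertainty principle in two standard forms.

*Local constancy.* By Taylor's theorem, $\Gamma_\tau$ lies in a box
$$|\xi-c_\tau|\lesssim r^{-1},\qquad |s-h(c_\tau)-\nabla h(c_\tau)\cdot(\xi-c_\tau)|\lesssim r^{-2}.$$
Hence $f_\tau=f_\tau*k$ for a kernel with $|k|\lesssim\omega_\tau$. By Cauchy–Schwarz,
$$|f_\tau|^2\lesssim|f_\tau|^2*\omega_\tau,\qquad\text{and in particular}\qquad |f|^2\lesssim|f|^2*\omega, \tag{5}$$
where $\omega(x)=(1+|x|)^{-N}$.

*Cutoffs.* An *$L$-cube* is a dyadic cube of side $L$ in $\mathbb R^n$. Fix a Schwartz function $\psi$ with $|\psi|\ge1$ on $[-1,1]^n$ and $\widehat\psi$ supported in the unit ball. For an $L$-cube $Q$ with centre $x_Q$, put $\psi_Q(x)=\psi((x-x_Q)/L)$. Then $\sum_Q|\psi_Q|\lesssim1$, the sum being over all $L$-cubes. If $L\ge r^2$, then $(\psi_Qf_\tau)_{\tau\in P(r)}$ is a family at scale $r$, with $A$ replaced by a constant depending only on $n$ and $A$.

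## 3. Two geometric lemmas

The first lemma selects the hyperplanes.

**Lemma 3.** *Let $Z\subset\mathbb Z^n$ be finite and let $a_z\ge0$ for $z\in Z$. There are unit vectors $e_z$ such that, for every line $\ell$ with unit direction $v$ and every $b\ge1$,*
$$\sum_{\operatorname{dist}(z,\ell)\le b}a_z\,(e_z\cdot v)^2\lesssim b^{n-1}\Big(\sum_za_z^n\Big)^{1/n}.$$

*Proof.* Let $B$ be the closed unit ball. We may assume that every $a_z>0$ and that $\sum a_z^n=|B|$. For $c\in\mathbb R^Z$ put
$$\Psi_c(y)=\max_z\,(z\cdot y-c_z),\qquad F(c)=\int_B\Psi_c+\sum_za_z^nc_z .$$
The continuous function $F$ is unchanged when one constant is added to all the $c_z$. When $\min_z c_z=0$, we have $F(c)\ge\sum a_z^nc_z$, because linear functions have integral zero on $B$. So $F$ attains its minimum. Fix a minimiser $c$.

Let $B_z=\{y\in B:\Psi_c(y)=z\cdot y-c_z\}$. These cells overlap in null sets, so $0=\partial F/\partial c_z=a_z^n-|B_z|$. Hence $B_z$ contains points $y_z,y_z'$ with $|y_z-y'_z|\gtrsim a_z$.

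The function $\varphi(x)=\max_{y\in B}(x\cdot y-\Psi_c(y))$ is convex and $1$-Lipschitz. It satisfies $\varphi(z)\le c_z$, and $\varphi(z+x)\ge c_z+x\cdot y$ for $y\in B_z$. After mollification, $\varphi$ is smooth, convex and $1$-Lipschitz, and
$$x\cdot\nabla\varphi(z+x)\ge\varphi(z+x)-\varphi(z)\ge\max(x\cdot y_z,\,x\cdot y_z')-\delta,$$
with $\delta>0$ as small as we wish.

The matrix $H_z=\int_B(1-|x|^2)D^2\varphi(z+x)\,dx$ is positive semidefinite. For small $\delta$, integration by parts gives
$$\operatorname{tr}H_z=2\int_Bx\cdot\nabla\varphi(z+x)\,dx\ge\int_B|x\cdot(y_z-y'_z)|\,dx-2\delta|B|\gtrsim a_z .$$
Let $e_z$ be a unit eigenvector for the largest eigenvalue of $H_z$. Then
$$a_z(e_z\cdot v)^2\lesssim v\cdot H_zv\le\int_{z+B}\partial_v^2\varphi .$$
The balls $z+B$ in the sum have bounded overlap and lie within distance $b+1$ of $\ell$. On each line parallel to $\ell$, the non-negative function $\partial_v^2\varphi$ has integral at most $2$, since $|\partial_v\varphi|\le1$. Fubini's theorem finishes the proof. ∎

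Call $\alpha\in P(K)$ *exceptional for* a unit vector $e$ if $|e\cdot v(\xi)|<1/K$ for some $\xi\in\alpha$. The next lemma is the only place where we use the convexity of $h$ or the induction on $n$.

**Lemma 4.** *Let $(f_\alpha)$ be a family at scale $K$, and let $S$ be a set of caps that are exceptional for the same vector $e$. Then*
$$\Big\|\sum_{\alpha\in S}f_\alpha\Big\|_p^2\lesssim K^\varepsilon\sum_{\alpha\in S}\|f_\alpha\|_p^2 .$$

*Proof.* We may assume that $K$ is large and $S\neq\emptyset$. Write $e=(e',e_n)$. Then $|e_n|\lesssim|e'|+1/K$, so $|e'|\gtrsim1$.

Rotate the coordinates of $\mathbb R^d$ so that $\xi=(\eta,t)$, with the $t$-axis in the direction $e'$. Subtract $te_n/|e'|$ from $h$. These changes preserve the $L^p$ norms, and now
$$|\partial_th|\lesssim1/K\quad\text{on }\Gamma_\alpha\text{ for each }\alpha\in S .$$
If $n=2$, this forces $\#S\lesssim1$, and we are done.

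Let $n\ge3$. Let $\gamma(\eta)$ be the minimum point of $h(\eta,\cdot)$, and put $\bar h(\eta)=h(\eta,\gamma(\eta))$. By the implicit function theorem, $\gamma\in C^1$ and $|\nabla\gamma|\lesssim1$. Also $\nabla\bar h(\eta)=(\nabla_\eta h)(\eta,\gamma(\eta))$, so $\bar h\in C^2$. Its Hessian is the Schur complement given by
$$u\cdot D^2\bar h\,u=\min_{\lambda\in\mathbb R}\ (u,\lambda)\cdot D^2h\,(u,\lambda).$$
Thus $\bar h$ is $A$-elliptic.

On $\Gamma_\alpha$ we have $|t-\gamma(\eta)|\lesssim K^{-1}$, and hence $|s-\bar h(\eta)|\lesssim K^{-2}$. Write $c_\alpha=(\eta_\alpha,t_\alpha)$, and freeze the variable $x_d$ dual to $t$. As a function of the other $n-1$ variables, $f_\alpha$ has Fourier support in
$$\{(\eta,s):|\eta-\eta_\alpha|\lesssim K^{-1},\ |s-\bar h(\eta)|\lesssim K^{-2}\}.$$

The centres $c_\alpha$ are $1/K$-separated and lie within $O(1/K)$ of the Lipschitz graph of $\gamma$. So each cube of side $1/K$ contains $\eta_\alpha$ for only $O(1)$ caps $\alpha\in S$. After splitting $S$ into $O(1)$ parts and translating in $\eta$, we therefore have families at scale $K$ in dimension $n-1$, with a larger constant $A$.

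Since $p<2n/(n-2)$, we can apply (4) to these families with exponent $p$. Taking the $L^{p/2}$ norm in $x_d$ and using Minkowski's inequality proves the lemma. ∎

## 4. One step of the induction

**Proposition 5.** *Let $m=1+\lceil(2n+6)/\varepsilon\rceil$, $K\ge2$ and $r_j=K^{2^j}$. Every family at scale $r_m$ satisfies*
$$\|f\|_p^2\lesssim D:=\sum_{j=0}^mr_j^\varepsilon\sum_{\tau\in P(r_j)}\|f_\tau\|_p^2 .$$
*The implicit constant does not depend on $K$.*

The following notation absorbs the Schwartz tails. For a weight $u$ put
$$[u]_\tau=\sup_{y\in\mathbb R^n}\int|f_\tau(x+y)|^2u(x)\,dx .$$
This is monotone, sublinear and translation invariant in $u$. Hölder's inequality gives
$$[\sqrt{uu'}\,]_\tau\le[u]_\tau^{1/2}[u']_\tau^{1/2},\qquad [u]_\tau\le\|f_\tau\|_p^2\|u\|_q. \tag{6}$$

Let $M_\tau u(x)$ be the average of $u$ over $x+T_\tau$. By (5) and the pointwise bound $\omega_\tau\lesssim M_\tau\omega_\tau$,
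$$[u]_\tau\lesssim[\omega_\tau*u]_\tau\lesssim[\omega_\tau*M_\tau u]_\tau\lesssim[M_\tau u]_\tau. \tag{7}$$

Finally, if $\tau\in P(r_j)$ with $j<m$, and $u=\sum_Qu_Q1_Q$ is constant on $r_{j+1}$-cubes, then
$$[u]_\tau\lesssim\sum_{\tau'\in P(r_{j+1}),\ \tau'\subset\tau}[u]_{\tau'} . \tag{8}$$
Indeed, for fixed $Q$ and $y$, the functions $\psi_Qf_{\tau'}(\cdot+y)$ have boundedly overlapping Fourier supports. Plancherel's theorem gives $[u]_\tau\lesssim\sum_{\tau'}[\tilde u]_{\tau'}$, where
$$\tilde u=\sum_Qu_Q|\psi_Q|^2\lesssim\sum_{k\in\mathbb Z^n}(1+|k|)^{-n-1}u(\cdot+r_{j+1}k).$$
Translation invariance now gives (8).

*Proof of Proposition 5.* By duality, it suffices to show that $\int|f|^2w\lesssim D$ for weights with $\|w\|_q\lesssim1$. By (5) we may replace $w$ by $w*\omega$. So we may assume that the values of $w$ on each unit cube are comparable.

**Step 1: choosing the hyperplanes.** For $1\le j\le m$, define $w_j$ on each $r_j$-cube $Q$ to be the constant $(|Q|^{-1}\int_Qw^q)^{1/q}$. Then
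$$\|w_j\|_q\lesssim1,\qquad w\lesssim K^{2n/q}w_1\le K^4w_1 .$$

Let $1\le j<m$. Each $r_{j+1}$-cube $Q$ consists of $r_j^n$ cubes of side $r_j$. Rescale these to unit cubes and apply Lemma 3, taking the $a_z$ to be the values of $w_j^{q/n}$. Here
$$\Big(\sum a_z^n\Big)^{1/n}=r_j\,w_{j+1}(Q)^{q/n},$$
where $w_{j+1}(Q)$ denotes the value of $w_{j+1}$ on $Q$. Doing this for every $Q$ gives a unit vector field $e_j$ that is constant on $r_j$-cubes.

Let $\tau\in P(r_j)$ and let $T$ be a translate of $T_\tau$. Then $T$ lies within distance $r_j$ of a line parallel to $v(c_\tau)$, and $|T|\sim r_j^{n+1}$. So Lemma 3 gives
$$\frac1{|T|}\int_{T\cap Q}w_j^{q/n}\,\big(e_j\cdot v(c_\tau)\big)^2\lesssim w_{j+1}(Q)^{q/n}. \tag{9}$$

For $\alpha\in P(K)$ and $1\le j\le m$, define
$$G_{j,\alpha}=\{x:\ \alpha\text{ is not exceptional for any }e_i(x)\text{ with }j\le i<m\}.$$
This set is a union of $r_j$-cubes, and it increases with $j$. Split
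$$f=f^\sharp+f^\flat,\qquad f^\sharp=\sum_{\alpha\in P(K)}1_{G_{1,\alpha}}f_\alpha .$$

**Step 2: the exceptional part.** On a $K^2$-cube $Q$, all the fields $e_j$ are constant. So on $Q$ the function $f^\flat$ is a sum of at most $m-1$ sums of the kind in Lemma 4, over disjoint sets $S$. Applying that lemma to $(\psi_Qf_\alpha)$ gives
$$\|f^\flat\|_{L^p(Q)}^2\lesssim K^\varepsilon\sum_\alpha\|\psi_Qf_\alpha\|_p^2 .$$
Take the $\ell^{p/2}$ norm in $Q$. By Hölder's and Minkowski's inequalities,
$$\int|f^\flat|^2w\lesssim\|f^\flat\|_p^2\lesssim K^\varepsilon\sum_\alpha\|f_\alpha\|_p^2\le D .$$

**Step 3: the remaining part.** Put
$$u_{j,\alpha}=w_j1_{G_{j,\alpha}},\qquad I_j=\sum_{\alpha\in P(K)}\ \sum_{\tau\in P(r_j),\ \tau\subset\alpha}[u_{j,\alpha}]_\tau .$$
Cauchy–Schwarz over the $K^{2d}$ caps of $P(r_1)$, together with $w\lesssim K^4w_1$, gives
$$\int|f^\sharp|^2w\lesssim K^{2n+2}I_1 .$$
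Also $I_m\lesssim D$ by (6). It remains to compare $I_j$ with $I_{j+1}$.

Fix $1\le j<m$ and $\tau\in P(r_j)$ with $\tau\subset\alpha$, and omit $\alpha$ from the notation. For $T=x+T_\tau$ and any $r_{j+1}$-cube $Q$, we have
$$\frac1{|T|}\int_{T\cap Q}u_j^{q/n}\lesssim K^2u_{j+1}(Q)^{q/n}.$$
If $Q\subset G_{j+1}$, this follows from (9), because $|e_j\cdot v(c_\tau)|\ge1/K$ on $G_j$. Otherwise $u_j$ vanishes on $Q$.

Since $q=(n+1)/2$, we can write
$$u_j=(u_j^{q/n})^{\frac n{n+1}}\,(u_j^q)^{\frac1{n+1}}.$$
Apply Hölder's inequality on $T\cap Q$, and sum over the $O(1)$ cubes $Q$ that meet $T$. This gives the key estimate
$$M_\tau u_j(x)\lesssim K^2\sum_{k\in\mathbb Z^n,\ |k|\lesssim1}u_{j+1}(x+r_{j+1}k)^{1/2}\,V_\tau(x)^{1/2},\qquad V_\tau=(M_\tau w_j^q)^{1/q}. \tag{10}$$

We have $\|V_\tau\|_q=\|w_j\|_q\lesssim1$. So (7), (10) and (6) yield
$$[u_j]_\tau\lesssim K^2\,[u_{j+1}]_\tau^{1/2}\,\|f_\tau\|_p .$$
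Sum over $\alpha$ and $\tau$, using Cauchy–Schwarz and (8):
$$I_j\lesssim K^2\,I_{j+1}^{1/2}\,(r_j^{-\varepsilon}D)^{1/2}.$$
Since $r_{j+1}=r_j^2$, downward induction from $j=m$ gives
$$I_j\lesssim K^4\,r_j^{-(m-j)\varepsilon/2}D .$$
Therefore $\int|f^\sharp|^2w\lesssim K^{2n+6-(m-1)\varepsilon}D\le D$. ∎

## 5. Proof of Theorem 2

Let $\mathcal C(\rho)$ be the least constant such that
$$\int|f|^2w\le\mathcal C(\rho)\sum_\theta\int|f_\theta|^2(\omega_\theta*w^q)^{1/q}$$
for all $A$-elliptic $h$, all families at scale $\rho$ and all weights. Cauchy–Schwarz, (5) and Hölder's inequality show that $\mathcal C(\rho)\lesssim\rho^d$.

**Rescaling.** Let $r\le\rho$ and $\tau=\xi_0+[0,1/r)^d\in P(r)$. The function
$$\tilde h(\eta)=r^2\big(h(\xi_0+\eta/r)-h(\xi_0)-\nabla h(\xi_0)\cdot\eta/r\big)$$
is $A$-elliptic. Change variables to
$$\tilde x=\big((x'+x_n\nabla h(\xi_0))/r,\ x_n/r^2\big).$$
After a modulation, $(f_\theta)_{\theta\subset\tau}$ becomes a family at scale $\rho/r$ for $\tilde h$, with the same $A$ and with caps $\tilde\theta=r(\theta-\xi_0)$. Moreover $|x|_\theta=|\tilde x|_{\tilde\theta}$ and $\omega_\theta(x)\,dx=\omega_{\tilde\theta}(\tilde x)\,d\tilde x$. Hence, for every weight $W$,
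$$\int|f_\tau|^2W\le\mathcal C(\rho/r)\sum_{\theta\subset\tau}\int|f_\theta|^2(\omega_\theta*W^q)^{1/q}. \tag{11}$$

**The recursion.** Let $m$ and $r_j$ be as in Proposition 5, with $K$ to be chosen, and let $\rho\ge r_m^2$. By monotone convergence, we may assume that $w$ is bounded and compactly supported.

For each $\rho$-cube $Q$ and each cap $\tau$, duality gives a weight $U_{Q,\tau}$ with
$$\|U_{Q,\tau}\|_q=\|w\|_{L^q(Q)},\qquad\int|\psi_Qf_\tau|^2U_{Q,\tau}=\|w\|_{L^q(Q)}\|\psi_Qf_\tau\|_p^2 .$$
Put $W_\tau=\sum_Q|\psi_Q|^2U_{Q,\tau}$. Applying Proposition 5 to each family $(\psi_Qf_\tau)_{\tau\in P(r_m)}$, we get
$$\int|f|^2w\le\sum_Q\|w\|_{L^q(Q)}\|\psi_Qf\|_p^2\lesssim\sum_{j=0}^mr_j^\varepsilon\sum_{\tau\in P(r_j)}\int|f_\tau|^2W_\tau . \tag{12}$$

We next compare the tube averages of $W_\tau$ and $w$. Hölder's inequality gives $W_\tau^q\lesssim\sum_Q|\psi_Q|^2U_{Q,\tau}^q$. For $\theta\in P(\rho)$ we have $|z|_\theta\lesssim|z|/\rho$, so the rapid decay of $\psi$ implies
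$$\omega_\theta(x-y)|\psi_Q(y)|^2\lesssim\inf_{y'\in Q}\omega_\theta(x-y')\qquad\text{for all }x,y .$$
Consequently
$$\omega_\theta*W_\tau^q(x)\lesssim\sum_Q\ \inf_{y'\in Q}\omega_\theta(x-y')\int_Qw^q\le\omega_\theta*w^q(x). \tag{13}$$

Now apply (11) to each term of (12), and then use (13). The cutoffs have been absorbed into the weights, so (11) is applied to the original family, with the original $A$. We obtain
$$\mathcal C(\rho)\le C_1\sum_{j=0}^mr_j^\varepsilon\,\mathcal C(\rho/r_j)\qquad(\rho\ge r_m^2),$$
where $C_1$ does not depend on $K$.

Choose $K$ so that $C_1(m+1)K^{-\varepsilon}\le1$. Then choose $C_2$ so that $\mathcal C(\rho)\le C_2\rho^{2\varepsilon}$ for $\rho<r_m^2$. The same bound follows for every $\rho$ by induction, since
$$\mathcal C(\rho)\le C_1C_2\rho^{2\varepsilon}\sum_{j=0}^m r_j^{-\varepsilon}\le C_2\rho^{2\varepsilon}.$$
As $\varepsilon$ is arbitrary, Theorem 2 is proved. ∎

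## 6. Proof of Theorem 1

Constants may now depend on $\Sigma$. Take $N=n+1$.

Near each of its points, after a rigid motion, $\Sigma$ lies in the graph of a $C^2$ function $h_0$ with positive definite Hessian. We may take $h_0$ to be defined near the centre $\xi_0$ of $[0,1)^d$. Let $H$ be its second-order Taylor polynomial at $\xi_0$, and let $\chi$ be a smooth compactly supported function equal to $1$ near $0$. Put
$$h=H+\chi\big((\xi-\xi_0)/\delta\big)(h_0-H).$$
Then $h=h_0$ near $\xi_0$, and $D^2h\to D^2H$ uniformly as $\delta\to0$. So for small $\delta$, the function $h$ is $A$-elliptic for some $A$. By compactness and the triangle inequality, we may assume that $g$ is supported in one such piece of $\Sigma$.

Choose $\rho$ with $\rho\le R^{1/2}<2\rho$. Let $g_\theta$ be the part of $g$ lying over $\theta\in P(\rho)$, and put
$$f_\theta(x)=\psi(x/R)\,\widehat{g_\theta\,d\sigma}(x).$$
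After enlarging $A$, this is a family at scale $\rho$, and $|f|\ge|\widehat{g\,d\sigma}|$ on $B_R$. Plancherel's theorem in $x'$, for each fixed $x_n$, gives $\|f_\theta\|_2^2\lesssim R\|g_\theta\|_2^2$.

If $g_\theta\ne0$, then some point of $\operatorname{supp}g$ lies over $\theta$. The normal there makes an angle $O(1/\rho)$ with $v(c_\theta)$. So every translate of $T_\theta$ is covered by $O(1)$ tubes $T\perp\operatorname{supp}g$ of radius $R^{1/2}$ and length $R$. Since $\rho^{n+1}\sim R^q$, summing the tails of $\omega_\theta$ gives, for any weight $u$,
$$(\omega_\theta*u^q)^{1/q}\lesssim R^{-1}\sup_{T\perp\operatorname{supp}g}\|u\|_{L^q(T)} .$$
Here $T$ may lie anywhere in $\mathbb R^n$. Theorem 2 now yields
$$\int|f|^2u\lesssim R^\varepsilon\sup_{T\perp\operatorname{supp}g}\|u\|_{L^q(T)}\,\|g\|_2^2. \tag{14}$$
Taking $u=w1_{B_R}$ proves (1).

For (2), let $\Lambda=\sup_{\ell\perp\operatorname{supp}g}\int_\ell w$ and take $u=w*\omega$. By (5), $\int|f|^2w\lesssim\int|f|^2u$. For $T\perp\operatorname{supp}g$, integrating first along lines parallel to $T$ gives
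$$\|u\|_\infty\lesssim\Lambda,\qquad\int_Tu\lesssim R^{(n-1)/2}\Lambda .$$
Hence $\|u\|_{L^q(T)}\lesssim R^{\frac{n-1}{n+1}}\Lambda$, and (14) gives (2). ∎

**Remark.** A form of refined decoupling is also a corollary of Theorem 2. Let $Y$ be the set where $\sum_\theta|f_\theta|^2*\omega_\theta\le\lambda$, and take $w=|f|^{p-2}1_Y$ in (3). By Hölder's inequality, the sum on the right of (3) is at most $(\lambda\int_Y|f|^p)^{1/q}(\sum_\theta\|f_\theta\|_2^2)^{2/p}$. Rearranging and renaming $\varepsilon$, we get
$$\int_Y|f|^p\lesssim\rho^\varepsilon\lambda^{p/2-1}\sum_\theta\|f_\theta\|_2^2 .$$
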